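\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\mathcal F}
\newcommand{\hU}{\widehat U}
\newcommand{\sm}{\setminus}
\setlist[enumerate]{label=(\arabic*),itemsep=1pt}

\title{An Erd\H{o}s--P\'osa theorem with optimal radius\\ for far-apart even cycles and planar minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a positive integer $d$. We prove that every graph has either $k$ even cycles at pairwise distance greater than $d$, or $O(k\log k)$ balls of radius $2d-1$ that together meet all even cycles, and that one of these can be found in polynomial time. Neither the radius nor the order $k\log k$ can be lowered. For $d=1$ this improves the $O(k^2\log k)$ bound of Ahn, Jaffke, Kwon, de Lima, and Park, and for larger $d$ it answers their question. The same bounds hold for the minor models of every fixed connected planar graph.
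\end{abstract}

\section{Introduction}

By the theorem of Erd\H{o}s and P\'osa~\cite{EP}, a graph without $k$ disjoint cycles can be made acyclic by deleting $O(k\log k)$ vertices. This duality was extended to minor models of a planar graph by Robertson and Seymour~\cite{RS}, and to cycles of length divisible by a given integer by Thomassen~\cite{Tho}. Cames van Batenburg, Huynh, Joret, and Raymond~\cite{CHJR} obtained the bound $O(k\log k)$ in both settings.

In the coarse version of the problem, one packs subgraphs that are far apart and covers with balls. A \emph{$d$-packing} in a graph $G$ is a family of subgraphs at pairwise distance greater than $d$. A $1$-packing is also called an \emph{induced packing}. We write $B(X,r)$ for the set of vertices at distance at most $r$ from $X$.

Ahn, Gollin, Huynh, and Kwon~\cite{AGHK} treated induced packings of cycles. For $d$-packings of cycles, Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM} showed that boundedly many balls of radius $19d$ suffice. Chudnovsky et al.~\cite{CDJ} reduced the number of balls to $O(k\log k)$, with radius $O(d)$, and observed that the radius must be at least $d$. Albrechtsen and Davies~\cite{AD} conjectured an analogue for all planar minors. Chudnovsky, Reinald, and Thomass\'e~\cite{CRT} proved it for $d=1$, and Kaul~\cite{Kaul} proved it for forests, with a radius depending on the forest.

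Our starting point is the theorem of Ahn, Jaffke, Kwon, de Lima, and Park~\cite{AJKLP}. They find in polynomial time an induced packing of $k$ even cycles or $O(k^2\log k)$ balls of radius $1$ meeting all even cycles. They expect that $O(k\log k)$ is attainable, and remark that the method of Czy\.zewska et al.~\cite{CMPRR} seems to give this bound without an algorithm. They also ask for a version for $d$-packings, with some number $f(k,d)$ of balls of some radius $g(d)$, first for even cycles and then for planar minors. We obtain the best possible radius and the best possible dependence on $k$ at the same time.

\begin{theorem}\label{thm:even}
For every positive integer $d$ there is a constant $c$ such that, for every positive integer $k$, every graph has a $d$-packing of $k$ even cycles or a set $X$ of at most $ck\log k$ vertices such that $B(X,2d-1)$ meets every even cycle. For fixed $d$, one of the two can be found in polynomial time.
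\end{theorem}

The proof uses only two properties of even cycles. Call a family $\F$ of connected subgraphs of $G$ \emph{$w$-tame} if its members have maximum degree at most $w$, and every subgraph of $G$ of tree-width at least $w$ contains a member.

\begin{theorem}\label{thm:main}
For all positive integers $d$ and $w$ there is a constant $c$ with the following property. For every graph $G$, every $w$-tame family $\F$ in $G$, and every positive integer $k$, there is a $d$-packing of $k$ members of $\F$ or a set $X$ of at most $ck\log k$ vertices such that $B(X,2d-1)$ meets every member of $\F$.

For fixed $d$ and $w$, one of the two can be found in polynomial time, given a subroutine that finds a member in an induced subgraph of $G$ or reports that there is none.
\end{theorem}

\begin{corollary}\label{cor:planar}
Theorem~\ref{thm:even} holds with ``even cycle'' replaced by ``$H$-minor model'', for every fixed connected planar graph $H$. Its first sentence also holds for cycles of length divisible by a fixed integer $m$. The constant $c$ then also depends on $H$ or $m$.
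\end{corollary}

The order $k\log k$ in Theorem~\ref{thm:even} is optimal for any fixed radius $r$. To see this, take an $n$-vertex cubic graph of girth $\Omega(\log n)$ and replace each edge by a path of length $2r+2$. All cycles are then even, at most $O(n/\log n)$ of them are disjoint, and $\Omega(n)$ balls are needed. For $d=1$, complete graphs show that the radius is optimal. The next theorem shows this for $d\ge2$, also for the families in Corollary~\ref{cor:planar} whose members contain a cycle.

\begin{theorem}\label{thm:lower}
Let $H$ be a graph with a cycle, let $m\ge1$ and $d\ge2$ be integers, and let $\ell=\lceil\log d\rceil$.
\begin{enumerate}
\item For every positive integer $N$ there is a graph $G$ with no $d$-packing of $\ell+2$ cycles such that, whenever $|X|\le N$, the graph $G-B(X,2d-2)$ contains a subdivision of $H$ in which every edge becomes a path of length divisible by $m$.
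\item If $d\ge32$ is a power of two and $N=\lfloor (d-3)/(4\ell+4)\rfloor$, then the same holds with $\ell+3$ in place of $\ell+2$ and $2d-1$ in place of $2d-2$.
\end{enumerate}
\end{theorem}

Our constant $c$ depends on $d$, and by (2) this is unavoidable at radius $2d-1$. In~\cite{CDJ,DJMM,Kaul}, and in the conjecture of~\cite{AD}, the radius may be larger but the number of balls is independent of $d$. Our results do not imply those uniform statements, and we do not treat disconnected $H$.

\paragraph*{Sketch of the proof.}
We maintain a set $U$ of uncovered vertices and look for members of $\F$ only within distance $d-1$ of $U$. Once a ball of radius $2d-1$ has been removed from $U$, everything found later is at distance greater than $d$ from its center. It suffices to find, for some $q$, a $d$-packing of $q$ members together with $O(q\log 2q)$ balls whose removal leaves the rest of $U$ far from them.

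We measure $U$ by the size of a \emph{certificate}, a set that cuts $U$ into pieces each of which can be isolated by $O(1)$ balls. A certificate of size $n$ yields a member that can be isolated by $O(\log 2n)$ balls. The difficulty is that $n$ need not be bounded in terms of $k$. We therefore follow how $n$ decreases as the number of removed balls doubles, and stop at the first doubling at which $\log n$ drops by a fixed factor. Just before this point, $n$ stays large enough to leave room for many far-apart members. Just after it, $n$ is so much smaller that these members can be chosen to need only $O(1)$ further balls each.

\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:minors} collects three ways of finding small minors, and Section~\ref{sec:routes} uses them to cut a graph into pieces that are easy to isolate. Section~\ref{sec:cert} contains the main step. We complete the upper bounds in Section~\ref{sec:final}, where we also improve the bound of~\cite{AJKLP} on tree-independence number. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

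\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, logarithms have base $2$, and $[n]=\{1,\dots,n\}$. The \emph{density} of a graph is its number of edges divided by its number of vertices. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. The \emph{components} of a vertex set are its maximal connected subsets, and its \emph{neighbors} are the adjacent vertices outside it. A graph has a $K_{s,s}$-minor \emph{on $x$ vertices} if some subgraph with at most $x$ vertices has this minor.

Until the end of Section~\ref{sec:final} we fix $d$, $w\ge2$, a graph $G$, and a $w$-tame family $\F$. Constants and $O(\cdot)$ depend only on $d$ and $w$. Put
\[R=2d-1\qquad\text{and}\qquad t=3w.\]
A \emph{member} is a member of $\F$; for containment and distances we identify it with its vertex set. A vertex set is \emph{free} if it contains no member. A free set induces a graph of tree-width less than $w$. A set is \emph{clean} if none of its components is free.

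For $U,Y\subseteq V(G)$, let $\hU=B(U,d-1)$, and let $U/Y$ be the union of the components of $U\sm B(Y,R)$ that are not free. Balls are always taken in $G$. The set $U/Y$ is clean, it increases with $U$ and decreases with $Y$, and $(U/Y)/Y'=U/(Y\cup Y')$. The following facts are immediate.
\begin{enumerate}[label=(F\arabic*)]
\item If $\dist(S,U)>R$, then $\dist(S,\hU)>d$.
\item Every path of length at most $R$ with both ends in $U$ lies in $\hU$. So does every path of length at most $d$ from $U$ to $\hU$.
\end{enumerate}

A set $S$ is \emph{$c$-guarded in $U$} if $\dist(S,U/Y)>R$ for some set $Y$ of at most $c$ vertices, called its \emph{guards}. This property survives when $S$ or $U$ is replaced by a subset. A single vertex is $1$-guarded, and the union of a $c$-guarded and a $c'$-guarded set is $(c+c')$-guarded.

Two sets \emph{touch} if they intersect or are joined by an edge. The \emph{touching graph} of an indexed family of sets has these sets as vertices, adjacent when they touch.

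\begin{lemma}\label{lem:touch}
Consider a family of connected sets in which each vertex of $G$ is used at most $a$ times. If its touching graph has a $K_{aw,aw}$-minor, then its union is not free.
\end{lemma}
\begin{proof}
Otherwise the union has a tree-decomposition with bags of size at most $w$. Replacing each bag by the sets that meet it gives a tree-decomposition of the touching graph with bags of size at most $aw$. But $K_{aw,aw}$ has tree-width $aw$.
\end{proof}

\begin{theorem}[Cames van Batenburg, Huynh, Joret, and Raymond~\cite{CHJR}]\label{thm:chjr}
For every planar graph $H$ there are a constant $c_H$ and a polynomial-time algorithm that, given a graph and a positive integer $m$, finds $m$ disjoint $H$-minor models or at most $c_Hm\log 2m$ vertices meeting all $H$-minor models.
\end{theorem}

\begin{lemma}\label{lem:ep}
Let $H$ be a subgraph of $G$ in which some connected sets are called \emph{bad}, so that every connected superset of a bad set is bad. Suppose that there are no $m$ disjoint bad sets.
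\begin{enumerate}
\item If $H$ has tree-width less than $a$, then there is a set $X$ of at most $2am$ vertices such that no component of $H-X$ is bad and each has at most $2a$ neighbors in $H$.
\item If every connected set that is not free is bad, then there is a set $X$ of $O(m\log 2m)$ vertices such that no component of $H-X$ is bad.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is standard. Root a tree-decomposition with bags of size at most $a$. While possible, mark a lowest node such that the undiscarded vertices in the bags of its subtree contain a bad set, and discard these vertices. Fewer than $m$ nodes are marked. Their bags meet every bad set, as one sees by considering the first step that discards a vertex of it. Close the marked nodes under least common ancestors, which at most doubles their number, and let $X$ be the union of their bags. Each component of the tree minus these nodes is adjacent to at most two of them, which bounds the number of neighbors.

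For (2), apply Theorem~\ref{thm:chjr} to the $w\times w$ grid, whose models are bad. After the resulting set is deleted, the tree-width is $O(1)$ by the grid minor theorem~\cite{RS}, and (1) applies.
\end{proof}

\section{Small minors}\label{sec:minors}

In this section and the next, $\Delta\ge2$ and $L\ge1$ are integers, and the constants do not depend on them. The first lemma is a variant of a theorem of Kostochka and Pyber~\cite{KP}. We include their argument to make clear that it is algorithmic.

\begin{lemma}\label{lem:dense}
For every $s$ there is $\gamma(s)$ such that every graph with at most $\Delta^L$ vertices and density at least $\Delta^{\gamma(s)}$ has a $K_{s,s}$-minor on $\gamma(s)L$ vertices.
\end{lemma}
\begin{proof}
Let $H_0$ be a bipartite subgraph with at least half of the edges. Given $H_j$ of density $D$, run a breadth-first search in a subgraph of minimum degree at least $D$, with balls $B_0,B_1,\dots$ around the root. Some $i\in[L]$ satisfies $|B_i|\le\Delta|B_{i-1}|$, so $B_i$ induces density at least $D/(2\Delta)$. Hence two consecutive layers in $B_i$ induce a graph $H_{j+1}$ of density at least $D/(4\Delta)$.

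For large $\gamma(s)$, all of $H_0,\dots,H_s$ have density at least $2s$. Then $H_s$ has a matching of size $s$. Also, $H_{j+1}$ is not a star, so it avoids the root of the search that defined it. Each matching edge has an end in the inner layer of $H_{j+1}$. The search paths from the parents of these ends to the root form a connected subset of $V(H_j)\sm V(H_{j+1})$ of size at most $sL$. These $s$ sets and the $s$ matching edges give the minor.
\end{proof}

The clique counting at the end of the next proof is familiar from protrusion decompositions~\cite{KLP}.

\begin{lemma}\label{lem:fan}
There is a constant $\gamma_1$ with the following property. Let $1\le p\le\Delta^L$, and let $A,Z$ be disjoint vertex sets in a graph $H$ with $|Z|\le p$ and $|A|\ge\Delta^{\gamma_1}p$. Suppose that for every $a\in A$ there are $t$ disjoint paths in $H-A$ from neighbors of $a$ to $Z$, each with at most $R+3$ vertices. Then $H$ has a $K_{t,t}$-minor on $O(L)$ vertices.
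\end{lemma}
\begin{proof}
Put $\sigma=t(R+3)+1$, $D=\Delta^{\gamma(t)}$, and $\kappa=2\sigma^3(D+t(2D)^{t-1})$. Since $\kappa\le\Delta^{O(1)}$, we may assume that $|A|=m:=\lceil\kappa^\sigma p\rceil$. The \emph{load} of a vertex is the number of $a\in A$ whose paths contain it. The paths of each $a$ have fewer than $\sigma$ vertices in total. So there are $j\in\{0,\dots,\sigma-1\}$ and $A'\subseteq A$ with $|A'|\ge m/\sigma$ such that no vertex on a path of any $a\in A'$ has load in $[\kappa^j,\kappa^{j+1})$.

Let $Z'$ consist of $Z$ and the vertices of load at least $\kappa^{j+1}$. Then $|Z'|\le\sigma m/\kappa^{j+1}$. The \emph{body} of $a\in A'$ consists of $a$ and the parts of its paths strictly before their first vertices in $Z'$. These $t$ first vertices are its \emph{tips}. Every vertex of the body other than $a$ has load less than $\kappa^j$. We can therefore greedily select pairwise disjoint bodies, at least
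\[\frac{m}{\sigma^2\kappa^j}\ge\frac{\kappa}{\sigma^3}|Z'|>\bigl(D+t(2D)^{t-1}\bigr)|Z'|\]
in number.

Build a graph $\Gamma$ on $Z'$ by processing the selected bodies in turn. If the tips of a body do not yet form a clique, use this body to add one missing edge between them. Suppose that $\Gamma$ has a subgraph of density at least $D$. As $|Z'|\le m\le\Delta^{L+O(1)}$, Lemma~\ref{lem:dense} gives a $K_{t,t}$-minor model in $\Gamma$ with $O(L)$ vertices and edges, and we replace its edges by their bodies.

Otherwise $\Gamma$ is $2D$-degenerate, has at most $D|Z'|$ edges, and has at most $(2D)^{t-1}|Z'|$ cliques of size $t$. Then $t$ unused bodies have the same tips, which again gives the minor.
\end{proof}

The last lemma uses the star contraction method of Czygrinow, Ha\'n\'ckowiak, and Wawrzyniak~\cite{CHW}.

\begin{lemma}\label{lem:shatter}
For all $s$ and $K$ there is $b$ such that every graph with $n\ge1$ vertices has a $K_{s,s}$-minor on $b\log 2n$ vertices, or a set of at most $n/K$ vertices whose deletion leaves components of size at most $b$.
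\end{lemma}
\begin{proof}
Let $D=2^{\gamma(s)}$. We will contract connected sets whose size is bounded in terms of $s$ and $K$. By Lemma~\ref{lem:dense} with $\Delta=2$, we may assume that all subgraphs of the graphs so obtained have density less than $D$.

Delete the at most $n/(2K)$ vertices of degree greater than $4DK$, and partition the rest into singletons. Given a partition into connected sets of size at most $\sigma$, the quotient graph is $2D$-degenerate, so its edges split into $4D$ star forests. One of these accounts for at least a fraction $1/(4D)$ of the original edges between parts. Merge the parts in each of its stars. The new parts have size at most $\sigma(1+4DK\sigma)$. After a bounded number of rounds, at most $n/(2K)$ edges join different parts. Delete one end of each.
\end{proof}

\section{Routes and shields}\label{sec:routes}

In this section we describe how a set can reach the members near it, and show that few deletions leave only sets that have few ways of doing so.

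Let $T\subseteq J\subseteq V(G)$ and $Z\subseteq V(G)$. The \emph{nodes} of $(J,T,Z)$ are the vertices of $J$ and the components of $T\sm Z$. A one-vertex component and its vertex count as different nodes. Let $A\subseteq J\sm Z$ be connected, and let $v_0\cdots v_j$ be a path in $G[J]$ with $v_0\in A$, $0\le j\le R$, and $v_0,\dots,v_{j-1}\notin Z$.
\begin{itemize}
\item If $v_j\in Z$, then $(v_1,\dots,v_j)$ is a \emph{route} from $A$.
\item If $v_j$ lies in a component $Q$ of $T\sm Z$, and $z\in Z\cap J$ is a neighbor of $Q$, then $(v_1,\dots,v_j,Q,z)$ is a \emph{route} from $A$.
\end{itemize}
We call $A$ \emph{shielded} in $(J,T,Z)$ if it has no $t$ routes that pairwise share no node. Connected subsets of shielded sets are shielded. The nodes of a maximal family of node-disjoint routes from a shielded set $A$ form a \emph{shield} of $A$. A shield has at most $t(R+3)$ nodes and contains a node of every route from $A$. In particular, its vertex nodes meet every path of length at most $R$ in $G[J]$ from $A$ to $Z$.

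\begin{lemma}\label{lem:chop}
Let $S,T\subseteq J$ and $\max\{1,|Z|\}\le p\le\Delta^L$. Suppose that at most $hp$ vertices are marked, where $h>0$. Call a connected subset of $S\sm Z$ \emph{good} if it has at most $h$ marked vertices and is shielded in $(J,T,Z)$. Then there is either
\begin{enumerate}
\item a member covered by $O(L)$ nodes and good sets, or
\item a set $X\subseteq S\sm Z$ with $|Z\cup X|\le L\Delta^{O(1)}p$ such that every component of $S\sm(Z\cup X)$ is good and free.
\end{enumerate}
If $S\sm Z$ is free, then in (2) the factor $L$ can be omitted, and each component has at most $2w$ neighbors in $X$.
\end{lemma}
\begin{proof}
Call a connected subset of $S\sm Z$ bad unless it is both good and free, and let $m=\lceil(\Delta^{\gamma_1}+1)p\rceil$. If there are no $m$ disjoint bad sets, then Lemma~\ref{lem:ep} gives (2), since $\log 2m=O(L\Delta)$.

So take $m$ disjoint bad sets. If one of them is good, then it contains a member and (1) holds. Otherwise, by growing a connected set one vertex at a time, we find inside each of them a set that is not good and is either a single vertex or a good set plus one vertex. At most $p$ of these new sets have more than $h$ marked vertices. The others form a family $\mathcal A$ of at least $\Delta^{\gamma_1}p$ sets that are not shielded.

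Let $H$ be the touching graph of $\mathcal A$ together with all nodes. Every vertex of $G$ is used at most three times. A route from $A\in\mathcal A$ is a path in $H-\mathcal A$ from a neighbor of $A$ to $Z\cap J$. Lemmas~\ref{lem:fan} and~\ref{lem:touch} now give (1).
\end{proof}

\begin{lemma}\label{lem:closure}
There is a constant $\gamma_2$ with the following property. Let $S\subseteq J$, let $S\sm Z$ be free, and let $\max\{1,|Z|\}\le p\le\Delta^L$. Then there is either
\begin{enumerate}
\item a member covered by $O(L)$ vertices of $J$ and components of $S\sm Z$, or
\item a chain $Z\subseteq Z_1\subseteq Z_2\subseteq Z\cup S$ with $|Z_2|\le\Delta^{\gamma_2}p$ such that every component of $S\sm Z_1$ has at most $5w$ neighbors in $S$, and every component of $S\sm Z_2$ is shielded in $(J,S,Z_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:chop} to $(J,\emptyset,Z)$ with no marked vertices, and put $Z_1=Z\cup X$. Each neighbor in $Z\cap J$ forms a route by itself. So a component of $S\sm Z_1$ has at most $t+2w=5w$ neighbors in $S$. A second application, to $(J,S,Z_1)$ with $L+O(1)$ in place of $L$, gives $Z_2$. If either application gives a member, then (1) holds.
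\end{proof}

We use these two lemmas in two ways. With $\Delta=2$, Lemma~\ref{lem:closure} covers a member by $O(\log 2p)$ sets or gives a set of size $O(p)$. On the other hand, fix a constant $\varepsilon>0$, let $L$ be a large constant, and put $\Delta=\lceil n^{1/L}\rceil$. For large $n$ and $p\le n$, either lemma then covers a member by $O(1)$ sets or gives a set of size at most $n^\varepsilon p$. We call this applying the lemma \emph{with loss $n^\varepsilon$}.

\begin{lemma}\label{lem:guard}
Let $T\subseteq U$, where $T$ is clean and $T\sm Z$ is free. Let $A\subseteq U\sm Z$ be shielded in $(\hU,T,Z)$, and let $c\ge1$. Suppose that each component of $T\sm Z$ occurring in a route from $A$ is $c$-guarded in $T$ or has at most $c$ neighbors in $T$. Then $A$ is $ct(R+3)$-guarded in $T$.
\end{lemma}
\begin{proof}
Take a shield of $A$. Let $Y$ consist of its vertex nodes and, for each component $Q$ in it, the at most $c$ guards or neighbors of $Q$. Every such $Q$ is disjoint from $T/Y$; in the case of neighbors, this is because $Q$ is free.

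Suppose that $P$ is a path of length at most $R$ from $A$ to a vertex $v\in T/Y$. It avoids $Y$, and it lies in $\hU$ by (F2). Hence it also avoids $Z$. So $v$ lies in a component $Q$ of $T\sm Z$, and $Q$ is not in the shield. The component of $T/Y$ containing $v$ is not free, so it contains a neighbor $z\in Z$ of $Q$, and $z\notin Y$. Now $P$, $Q$, and $z$ give a route that misses the shield, a contradiction.
\end{proof}

\section{Certificates}\label{sec:cert}

Let $c_0=5wt(R+3)$. A \emph{certificate} of $U$ is a set $Z$ such that every component of $U\sm Z$ is free and $c_0$-guarded in $U$. The set $U$ itself is a certificate, we may always assume that $Z\subseteq U$, and a certificate of $U$ is also a certificate of every subset of $U$. The goal of this section is the following proposition.

\begin{proposition}\label{prop:step}
There are constants $\alpha>0$ and $C\ge1$ with the following property. Let $m,q$ be positive integers and $\lambda=C\log 2q$. Let $U_0$ be a clean set with a certificate $Z_0$ of size at most $m^{1+\alpha}$. Let $X$ be a set such that $U_0/X$ has a certificate $Z'$ of size at most $m^{1/(1+\alpha)}$. Then there is one of the following:
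\begin{enumerate}
\item a member in $\hU_0$ that is $\lambda$-guarded in $U_0$;
\item a set $Y$ with $|Y|\le(q-1)\lambda$ and a certificate of $U_0/Y$ of size less than $m$;
\item a $d$-packing of $q$ members in $\hU_0$ whose union is $(|X|+q\lambda)$-guarded in $U_0$.
\end{enumerate}
\end{proposition}

\subsection{Small certificates}

\begin{lemma}\label{lem:small}
If a nonempty clean set $U$ has a certificate $Z\subseteq U$ of size $n$, then some member in $\hU$ is $O(\log 2n)$-guarded in $U$.
\end{lemma}
\begin{proof}
It suffices to find such a member or a smaller certificate. Note that $n\ge1$, and put $\Delta=2$ and $L=\lceil\log 2n\rceil$. If a member has $j$ vertices outside $U\sm Z$, then deleting them leaves at most $wj+1$ connected pieces, each $c_0$-guarded in $U$. So we are done if some member in $\hU$ has $O(L)$ vertices outside $U\sm Z$.

Apply Lemma~\ref{lem:closure} with $J=\hU$ and $S=U$. We may assume that it gives $Z_1\supseteq Z$ with $|Z_1|\le2^{\gamma_2}n$ such that each component of $U\sm Z_1$ has at most $5w$ neighbors in $U$. For $z\in Z_1$, let $S_z$ consist of $z$ and the components of $U\sm Z_1$ adjacent to it. Let $\Gamma$ be the touching graph of the sets $S_z$, regarded as a graph on $Z_1$. Apply Lemma~\ref{lem:shatter} to $\Gamma$ with $s=5w^2$ and $K=2^{2\gamma_2+1}$. If we get a minor, then Lemma~\ref{lem:touch} gives a member in $U$ with $O(L)$ vertices in $Z_1$, and we are done.

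Otherwise there is $Z^*\subseteq Z_1$ with $|Z^*|\le n/2^{\gamma_2+1}$ such that every component of $U\sm Z^*$ has $O(1)$ vertices in $Z_1$. We may assume that these components are free; in particular, $Z^*\ne\emptyset$. Apply Lemma~\ref{lem:closure} to $Z^*$. Its first outcome is a member with $O(L)$ vertices outside $U\sm Z$. Its second outcome gives a set of size at most $2^{\gamma_2}|Z^*|<n$, which is a certificate of $U$ by Lemma~\ref{lem:guard}.
\end{proof}

\subsection{Cells}

We next delete a few vertices so that no remaining vertex is near a large part of the certificate. Let $Z_0\subseteq U_0$ be a certificate of $U_0$, and let $W$ be a vertex set. The \emph{$W$-cells} are the components of $U_0\sm(Z_0\cup W)$ and the singletons of all other vertices of $\hU_0\sm W$. They partition $\hU_0\sm W$, and each is $c_0$-guarded in $U_0$. Let $H_W$ be their touching graph. Put
\[r=5d\qquad\text{and}\qquad\delta=(t+1)^{-r}.\]

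\begin{lemma}\label{lem:cells}
Let $n\ge|Z_0|$ be sufficiently large. Then either some member in $\hU_0$ is $O(1)$-guarded in $U_0$, or there are sets $W\subseteq W^+$ with $|W^+|\le n^{1-\delta}$ such that
\begin{enumerate}
\item the cells in any ball of radius $r$ in $H_W$ contain at most $n^{1-\delta}$ vertices of $Z_0$, and
\item every component of $U_0\sm(Z_0\cup W^+)$ is shielded in $(\hU_0,\emptyset,W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta_j=n^{-1/(t+1)^j}$. For $j=0,\dots,r$ we construct $W_j$ so that every ball of radius $j$ in $H_{W_j}$ contains at most $\eta_jn$ vertices of $Z_0$. We can take $W_0=\emptyset$.

Let $j\ge1$ and $\eta=\eta_j$, and work in $H_{W_{j-1}}$. A connected subset $A$ of a cell \emph{reaches} $z\in Z_0\sm W_{j-1}$ if the cell $\{z\}$ is at distance at most $j-1$ from a cell touching $A$. Call $A$ bad if it reaches more than $\eta n$ vertices, and let $m=\lceil2t/\eta\rceil$. If there are no $m$ disjoint bad sets, apply Lemma~\ref{lem:ep}(1) to the disjoint union of the graphs induced by the cells. Adding the resulting $O(1/\eta)$ vertices to $W_{j-1}$ gives $W_j$. Indeed, no $W_j$-cell is bad, and each reaches all vertices of $Z_0$ within distance $j$ of it in $H_{W_j}$.

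Suppose instead that there are $m$ disjoint bad sets. By convexity, some $t$ of them, say $A_1,\dots,A_t$, reach at least $n\binom{\eta m}{t}/\binom mt\ge(\eta/2)^tn$ common vertices. For each such vertex $z$, take $t$ paths of length at most $j-1$ from $\{z\}$ to cells touching $A_1,\dots,A_t$, and let $T_z$ be the union of their at most $tr$ cells. If $T_{z'}$ meets $T_z$, then $z'$ is within distance $j-1$ of a cell of $T_z$. This holds for at most $tr\eta^{t+1}n$ vertices $z'$. As $n$ is large, $\eta$ is small, and we can choose $t$ disjoint sets $T_z$. By Lemma~\ref{lem:touch}, their union with $A_1,\dots,A_t$ contains a member. It is covered by $O(1)$ cells, so it is $O(1)$-guarded.

Thus we may assume that $W=W_r$ exists. It satisfies (1), and $|W|=O(n^{1/4})$. Apply Lemma~\ref{lem:chop} with loss $n^{1/4}$ to $(\hU_0,\emptyset,W)$ and $S=U_0\sm Z_0$, with no marked vertices. This gives an $O(1)$-guarded member, or a set $W^+\supseteq W$ of size $O(n^{1/2})$ satisfying (2).
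\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

Put
\[\alpha=\frac\delta8,\qquad 4\varepsilon=\frac1{1+\alpha}-\frac1{(1+\alpha)^2},\qquad n=m^{1+\alpha},\qquad h=n^{\delta/2},\qquad p=2m^{1/(1+\alpha)}.\]
We choose a large constant $\beta$, and then $C$ large. If $U_0=\emptyset$, then (2) holds with $Y=\emptyset$. If $U_0\neq\emptyset$ and $n<(2q)^\beta$, then Lemma~\ref{lem:small} gives (1). So we may assume that $n$ is large and $q\le n^{\delta/8}$. Then
\begin{equation}\label{eq:p}
2n^{1-\delta/4}\le p\qquad\text{and}\qquad n^{3\varepsilon}p<m.
\end{equation}
We may also assume that $Z_0\subseteq U_0$ and that Lemma~\ref{lem:cells} gives $W\subseteq W^+$, since otherwise (1) holds.

We construct a $d$-packing $M_1,\dots,M_q$ of members in $\hU_0$ and sets $Y_1,\dots,Y_q$. Writing $U_i=U_0/(Y_1\cup\dots\cup Y_i)$, we require that
\begin{enumerate}[label=(\alph*)]
\item $|Y_i|=O(1)$, and $M_i$ meets $O(h)$ of the $W$-cells;
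\item $\dist(M_i,U_i/X)>R$;
\item every path of length at most $d$ from $M_i$ to $\hU_i$ lies in $\hU_0\sm W$.
\end{enumerate}
If all $q$ steps succeed, then (3) holds by (a) and (b). We show that step $i$ either succeeds or gives a certificate of $U_{i-1}$ of size less than $m$, which is (2).

Let
\[U=U_{i-1},\qquad U'=U/X,\qquad J=\hU\sm B(M_1\cup\dots\cup M_{i-1},d).\]
Let $Z$ consist of $Z'$, $W^+$, and all vertices of $Z_0$ whose cell is within distance $r$ in $H_W$ of a cell meeting some $M_j$ with $j<i$. By (a), Lemma~\ref{lem:cells}(1), and~\eqref{eq:p},
\[|Z|\le p/2+n^{1-\delta}+O(qhn^{1-\delta})\le p.\]
We mark the vertices of $Z_0$; there are at most $n\le hp$ of them. The next claim shows that $Z$ keeps the relevant routes away from the earlier members.

\begin{claim}\label{cl:inside}
Let $Z^*\supseteq Z$ and $T\subseteq U$, and let $A\subseteq U\sm Z^*$ be a connected set meeting $Z_0$. Then $A$ and all nodes of its routes in $(\hU,T,Z^*)$ lie in $J$. Consequently, if $A$ is shielded in $(J,T\cap J,Z^*)$, then it is shielded in $(\hU,T,Z^*)$.
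\end{claim}
\begin{proof}
Let $x$ be a vertex of $A$ or of such a node. Suppose that a path $P$ of length at most $d$ joins some $M_j$ with $j<i$ to $x$. Since $x\in\hU\subseteq\hU_j$, (c) shows that $P$ lies in $\hU_0\sm W$.

Following $A$ and the route gives a path in $G[\hU]$ from $A\cap Z_0$ to $x$ that has at most $R$ vertices outside $U$ and avoids $Z^*$, except possibly at $x$. Let $z$ be its last vertex in $Z_0\sm Z^*$. The subpath from $z$ to $x$ avoids $W$. Removing its ends and its vertices outside $U$ leaves at most $R+1$ paths, each inside one cell. So the cells of $z$ and $x$ are at distance at most $2R+2$ in $H_W$. Continuing along $P$, we reach a cell meeting $M_j$ within distance $2R+2+d=r$. Hence $z\in Z\subseteq Z^*$, a contradiction.
\end{proof}

Call a connected set $A\subseteq(U\cap J)\sm Z$ \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $|A\cap Z_0|\le h$,
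\item some set of at most $t(R+3)$ vertices meets all paths of length at most $d$ in $G[\hU]$ from $A$ to $W$, and
\item $A$ is $c_0t(R+3)$-guarded in $U'$.
\end{enumerate}
If $A$ avoids $Z_0$, then all three conditions hold, by Lemma~\ref{lem:cells}(2) and because $Z_0$ is a certificate. If $A$ meets $Z_0$ and is shielded in a triple $(J,T\cap J,Z^*)$ as in Claim~\ref{cl:inside}, then (A2) holds by that claim.

\begin{claim}\label{cl:success}
Step $i$ succeeds if some member is covered by $O(1)$ vertices of $J$ and admissible sets.
\end{claim}
\begin{proof}
Let $M_i$ be this member. It lies in $J$, so it extends the $d$-packing. Let $Y_i$ consist of the single vertices of the cover and, for each admissible set of the cover, the vertices in (A2) and the guards in (A3). Then $|Y_i|=O(1)$ and (b) holds. By (A1), $M_i$ has $O(h)$ vertices outside $U_0\sm(Z_0\cup W)$. Since its maximum degree is at most $w$, (a) follows.

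A path as in (c) avoids $Y_i$ by (F1), so it starts in an admissible set of the cover. It then lies in $\hU$ by (F2), and it avoids $W$ by (A2).
\end{proof}

We now enlarge $Z$ three times, each time with loss $n^\varepsilon$. In each application, a member as in the first outcome would satisfy Claim~\ref{cl:success}, so we may assume the second outcome.

First apply Lemma~\ref{lem:chop} to $(J,\emptyset,Z)$ with $S=U'\cap J$. Good sets are admissible, where (A3) holds because $Z'$ is a certificate of $U'$. We obtain $Z_1\supseteq Z$ such that all components of $(U'\cap J)\sm Z_1$ are admissible.

Next apply Lemma~\ref{lem:chop} to $(J,U'\cap J,Z_1)$ with $S=U\cap J$. The nodes are vertices of $J$ and admissible sets. A good set meeting $Z_0$ is shielded in $(\hU,U',Z_1)$ by Claim~\ref{cl:inside}. The components of $U'\sm Z_1$ are free and $c_0$-guarded in $U'$, so this set satisfies (A3) by Lemma~\ref{lem:guard}. Thus good sets are again admissible. We obtain $Z_2\supseteq Z_1$ such that all components of $(U\cap J)\sm Z_2$ are admissible and free.

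Finally apply Lemma~\ref{lem:closure} to $Z_2$ with $S=U\cap J$. We obtain $Z_2\subseteq Z_3\subseteq Z_4$ such that the components of $S\sm Z_3$ have at most $5w$ neighbors in $S$, and those of $S\sm Z_4$ are shielded in $(J,S,Z_3)$. By~\eqref{eq:p}, $|Z_4|\le n^{3\varepsilon}p<m$.

It remains to check that $Z_4$ is a certificate of $U$. A component of $U\sm Z_3$ either avoids $Z_0$ or lies in $S$ by Claim~\ref{cl:inside}, so it is free. Let $A$ be a component of $U\sm Z_4$. If $A$ avoids $Z_0$, then it is $c_0$-guarded in $U_0$, and hence in $U$. Otherwise Claim~\ref{cl:inside} shows that $A$ is shielded in $(\hU,U,Z_3)$. Let $Q$ be a component occurring in one of its routes. Every neighbor of $Q$ in $U$ is the last node of a route from $A$, so $Q$ and all these neighbors lie in $S$. Hence $Q$ has at most $5w$ neighbors in $U$. By Lemma~\ref{lem:guard}, $A$ is $c_0$-guarded in $U$. \qed

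\section{Reduction and the final cover}\label{sec:final}

Theorem~\ref{thm:main} follows by iterating the next statement.

\begin{theorem}\label{thm:batch}
For every nonempty clean set $U$ there are $q\ge1$ and a $d$-packing of $q$ members in $\hU$ whose union is $O(q\log 2q)$-guarded in $U$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $U=V(G)/\emptyset$. While $U\ne\emptyset$, take a packing from Theorem~\ref{thm:batch}, with guards $Y$, and replace $U$ by $U/Y$. By (F1), all members found form a $d$-packing, and we stop if it has size at least $k$. Otherwise the process ends with $V(G)/X=\emptyset$, where $X$ is the set of all guards. Then $B(X,R)$ meets every member. The sizes $q$ sum to less than $k$, so $|X|=O(k\log k)$. The running time is discussed below.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:batch}}

Let $\alpha$ and $C$ be as in Proposition~\ref{prop:step}, and let $I=\lceil\log|U|\rceil$. For $-1\le i\le I$ we maintain a set $X_i$ with $|X_i|\le2^i$ and a certificate $Z_i$ of $U/X_i$. Initially $(X_I,Z_I)=(U,\emptyset)$, and $(X_i,Z_i)=(\emptyset,U)$ for $i<I$. We always have $X_{-1}=\emptyset$, and hence $Z_{-1}\ne\emptyset$. We use $(X_{-2},Z_{-2})$ as another name for $(X_{-1},Z_{-1})$. It suffices to describe a round that either finishes the proof or decreases some $|Z_i|$.

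Let $i\ge0$ be least with $|Z_i|^{1+\alpha}<|Z_{i-1}|$. It exists because $Z_{-1}\neq\emptyset=Z_I$. For $m=|Z_{i-1}|$ we have
\[|Z_{i-2}|\le m^{1+\alpha}\qquad\text{and}\qquad|Z_i|\le m^{1/(1+\alpha)}.\]
Put $\tau=2^{i-2}$. Let $q$ be the largest positive integer with $(q-1)C\log 2q\le\tau/2$, and put $\lambda=C\log 2q$. By maximality, $\tau<2qC\log(2q+2)\le4q\lambda$.

We collect members one at a time, keeping their guards in a set $Y'$ that is initially empty. While fewer than $q$ have been collected, we have $|Y'|\le(q-1)\lambda\le\tau/2$. We then apply Proposition~\ref{prop:step} with $U_0=U/(X_{i-2}\cup Y')$, $X=X_i$, and the certificates $Z_{i-2}$ and $Z_i$.
\begin{itemize}
\item In outcome (1), collect the member and add its guards to $Y'$.
\item In outcome (2), the set $X_{i-2}\cup Y'\cup Y$ has size at most $2\tau=2^{i-1}$. Make it the new $X_{i-1}$, and make the certificate of size less than $m$ the new $Z_{i-1}$. This ends the round.
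\item In outcome (3), the union of the new packing is guarded in $U$ by at most $\tau+\tau/2+4\tau+q\lambda\le23q\lambda$ vertices, and we are done.
\end{itemize}
If $q$ members are collected, then they form a $d$-packing by (F1). Their union is guarded in $U$ by $X_{i-2}\cup Y'$, which has size at most $5q\lambda$. \qed

\medskip\noindent\textbf{The algorithm.}
Fix $d$ and $w$. The subroutine lets us test whether a set is free and compute $U/Y$. Sets of $O(1)$ guards can be found by exhaustive search, and all larger sets of guards above are explicit unions. There are polynomially many routes, so we can test whether a set is shielded by trying all $t$-tuples.

In Lemma~\ref{lem:ep}, a set contains a bad set exactly when one of its components is bad, and tree-decompositions of bounded width can be computed by~\cite{Bod}. Thus its proof finds $X$ or $m$ disjoint bad sets in polynomial time. Section~\ref{sec:minors} uses only breadth-first search and greedy choices, and the sets $A_1,\dots,A_t$ in Lemma~\ref{lem:cells} can be found by exhaustive search. The argument of Lemma~\ref{lem:small} is repeated at most $|V(G)|$ times. Finally, there are at most $(I+2)|V(G)|$ rounds above, and $q\le|V(G)|$ in each. So the total running time is polynomial.

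\subsection{Even cycles, planar minors, and tree-independence number}

\begin{proof}[Proof of Theorem~\ref{thm:even} and Corollary~\ref{cor:planar}]
In a graph without even cycles, every block is a vertex, an edge, or a cycle, so the tree-width is at most $2$. Hence even cycles are $3$-tame, and the subroutine is provided by~\cite{YZ}.

For a connected planar graph $H$, take the minimal subgraphs with an $H$-minor. They are connected and have maximum degree at most $|V(H)|$, so they are tame by the grid minor theorem~\cite{RS}. Minor testing~\cite{RS13} provides the subroutine. Lastly, every graph of sufficiently large tree-width has a cycle of length divisible by $m$~\cite{Tho}.
\end{proof}

The \emph{tree-independence number} of a graph is the least $a$ for which it has a tree-decomposition with no independent set of size $a+1$ in any bag. The argument of~\cite{AJKLP} now saves a factor of $k$.

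\begin{corollary}
A graph with no induced $K_{1,s}$ and no induced packing of $k\ge2$ even cycles has tree-independence number $O(sk\log k)$. A corresponding decomposition can be found in polynomial time.
\end{corollary}
\begin{proof}
Take $X$ from Theorem~\ref{thm:even} with $d=1$, and insert $B(X,1)$ into all bags of a tree-decomposition of $G-B(X,1)$ of width at most $2$. An independent set in a bag has size at most $s|X|+3$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We prove Theorem~\ref{thm:lower} using the following result, which rests on a construction of Haight in additive number theory.

\begin{theorem}[Anbalagan, Huang, Lovett, Norin, Vetta, and Wu~\cite{AHL}]\label{thm:digraph}
For all positive integers $g$ and $M$ there is a finite digraph with no directed cycle of length at most $g$ in which every set of at most $M$ vertices has a common in-neighbor.
\end{theorem}

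\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
Take such a digraph $D$ with $g=\ell+1$ and $M=4N(\ell+1)$, and call its vertices \emph{indices}. Let $a_j=d-\lceil d/2^j\rceil$. Then $0=a_0<\dots<a_\ell=d-1$, $a_1=\lfloor d/2\rfloor$, and
\begin{equation}\label{eq:a}
d-a_j-1\le a_j-a_{j-1}\le d-a_j\qquad(j\in[\ell]).
\end{equation}

\noindent\textbf{Construction.}
Start with a copy $H_x$ of $H$, called a \emph{base}, for each index $x$. We add paths of length $d$ with new internal vertices, called \emph{links}, in levels $1,\dots,\ell$. A link $P$ of level $j$ ends at a new vertex subdividing an edge of a base $H_{x(P)}$. Such a vertex is a \emph{foot} of level $j$. The \emph{pivot} of $P$ is its vertex at distance $a_j-a_{j-1}$ from its start. The link also carries a set $I(P)\ni x(P)$ of at most $j+1$ indices. The feet of level at most $j$ cut the original edges of the bases into \emph{$j$-sections}.
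\begin{itemize}
\item For every two distinct original edges, in $H_x$ and $H_y$ say, add a link $P$ of level $1$ from a new foot on the first to a new foot on the second. Put $I(P)=\{x,y\}$. Here $x=y$ is allowed.
\item For every link $P$ of level $j<\ell$, every out-neighbor $y$ of an index in $I(P)$, and every $j$-section of $H_y$, add a \emph{child} of $P$. It has level $j+1$, runs from the pivot of $P$ to a new foot in this section, and carries $I(P)\cup\{y\}$.
\end{itemize}
The links form a forest, with one tree for each link of level $1$. Subdivide the bases further, so that any two feet of a base are at distance at least $4d$ in it and each original edge has length divisible by $m$.

For links $P,P'$ of the same level, say that $P$ \emph{covers} $P'$ if $x(P')$ is an out-neighbor of an index in $I(P)$. If two distinct links have level $j<\ell$ and neither covers the other, join their pivots by a new path of length $d$, called a \emph{connector}. One middle vertex of each connector is \emph{special}, and so is each pivot of level $\ell$. Join every two special vertices by a new \emph{special path} of length $d$. This defines $G$.

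\medskip\noindent\textbf{Packing.}
Any two cycles containing special vertices are at distance at most $d$. For every other cycle, consider the highest level $j<\ell$ of a link whose edges it uses, with $j=0$ if there is none. Two cycles with $j=0$ intersect or are joined by a link. A cycle with $j\ge1$ contains a whole link $P$ of level $j$ and a whole $j$-section of $H_{x(P)}$. So two cycles with the same $j\geq1$ share a link, or are joined by a connector, or are joined by a child of one of their links. Hence a $d$-packing has at most $\ell+1$ cycles.

\medskip\noindent\textbf{Covering.}
Give the vertices of the bases \emph{depth} $0$. On each added path from $u$ to $v$, give the vertex at distance $i$ from $u$ the depth $\min\{\operatorname{depth}(u)+i,\operatorname{depth}(v)+d-i\}$. By~\eqref{eq:a}, pivots of level $j$ have depth $a_j$. So special vertices have depth between $d-1$ and $3d/2$. Depth changes by at most one along each edge, so it is a lower bound on the distance to the bases.

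Let $\rho=2d-2$ and $|X|\le N$. A path of length at most $\rho$ ending in a base contains no whole special path. Hence, for $v\in X$ outside the bases, there are at most four possibilities for the first vertex of the forest on such a path from $v$. Call them the \emph{origins} of $v$. The origin of a vertex $v\in X$ in a base is its nearest foot in that base, through which every path of length at most $\rho$ from $v$ to another base must pass. For an origin $u$, let $P_u$ be the link of lowest level containing it. Choose a common in-neighbor $x$ of all the sets $I(P_u)$. Then $H_x$ contains no vertex of $X$ and no origin. It suffices to show that it is at distance greater than $\rho$ from every origin.

Suppose that a shortest path from an origin $u$ to $H_x$ has length at most $\rho$. It uses no edge of a base or of a special path, and it uses at most one connector. If it uses none, then the tree containing $u$ has a foot in $H_x$. Let $P_0$ be the link of level $1$ in this tree. There is a directed walk of length at most $\ell-1$ from $I(P_0)\subseteq I(P_u)$ to $x$. Thus $D$ has a directed cycle of length at most $\ell$, a contradiction.

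So the path follows a connector from the pivot of $P$ to the pivot of $P'$, both of level $j$. Its remaining part has length at least $a_j$ and less than $d$. From the pivot of $P'$, a foot that does not belong to $P'$ or an ancestor can be reached in the forest only by traversing a whole link. Hence $x\in I(P')$. By~\eqref{eq:a}, the part before the connector has length at most
\begin{equation}\label{eq:first}
\rho-d-a_j<a_j-a_{j-1},
\end{equation}
so it avoids the start of $P$. Therefore $P_u$ is $P$ or a descendant of $P$, and $x(P)\in I(P_u)$ is an out-neighbor of $x$. So $P'$ covers $P$, contrary to the definition of a connector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
We modify the construction. Replace each index by twins $x$, one for each set $A_x\subseteq[d-2]$ of size at most $4N$. Each link $P$ of level $\ell$ receives a number $c(P)\in[d-2]\sm\bigcup_{x\in I(P)}A_x$, which exists because $4N(\ell+1)\le d-3$. Pivots of level $\ell$ are no longer special, and connectors are added at level $\ell$ too. If $P$ covers $P'\neq P$ at level $\ell$, add an \emph{extra connector} of length $d$ from the pivot of $P$ to the vertex $v$ of $P'$ at distance $c(P)$ from its foot. Its special vertex is the neighbor of the pivot of $P$.

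Cycles of highest level $\ell$ without special vertices form one more class of pairwise close cycles. So a $d$-packing has at most $\ell+2$ cycles.

Let $\rho=2d-1$. As $d$ is a power of two, special vertices now have depth at least $d$, and~\eqref{eq:first} still holds. Choose $x$ as before, using a twin for which $A_x$ contains every $c\in[d-2]$ such that some origin lies on a link of level $\ell$ at distance $c$ from its foot. The previous argument applies unless the path from $u$ to $H_x$ uses an extra connector.

Suppose that it traverses the extra connector from the pivot of $P$ to $v$. The pivot of $P'$ has depth $d-1$ and differs from $v$, so the path must end at the foot of $P'$. Then $x=x(P')$ is an out-neighbor of an index in $I(P)$, and $u$ lies in the tree of $P$. This gives a directed cycle of length at most $\ell+1$, a contradiction.

If it traverses the extra connector in the other direction, then $d-1$ further edges are needed. So $u=v$, and $x\in I(P)$ as before. The first fact gives $c(P)\in A_x$ and the second gives $c(P)\notin A_x$, a contradiction.
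\end{proof}

\end{document}
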